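\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary*}{Corollary}
\newtheorem*{Question*}{Question}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbf P}}
\newcommand\mm{{\mathfrak m}}
\newcommand\qq{{\mathfrak q}}
\newcommand\zz{{\mathfrak z}}
\newcommand\barv{{\overline v}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dfn[1]{\textbf{#1}}

\begin{document}
\pagestyle{plain}

\title{Reduced normal cones and \\ projectively full ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $I$ be a nonzero proper ideal in a Noetherian domain $R$.
  Ciuperca, Heinzer, Ratliff and Rush asked whether $R$ always has a
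  finite extension domain $B$ in which $IB$ is projectively equivalent to
  a projectively full ideal. This was known in dimension one, and under
  invertibility hypotheses on the Rees integers of $I$, for instance when
  $R$ contains $\QQ$. We prove it in general, in the strong form that
  $\sqrt{IB}$ is such an ideal and has all its Rees integers equal to $1$.

  When the normalized Rees algebra of $I$ is finitely generated, the
  construction gives more: in a finite free extension, $I$ acquires a
  root, up to integral closure, whose normal cone is reduced. If $I$ has
  height at least two, this extension can be chosen to be a domain.
  The method also applies to rings with zero divisors, and shows that a
  Noetherian local ring is analytically unramified exactly when it has a
  finite free local extension with reduced tangent cone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

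\subsection{Rees integers and projectively full ideals}

Throughout, $R$ is a commutative Noetherian ring and $I$ is a proper ideal
containing a nonzerodivisor. Put $\ord_I(f) := \sup\{n : f\in I^n\}$.
Samuel's \dfn{asymptotic function} \cite{Sa} is
$$ \barv_I(f) := \lim_{n\to\infty} \ord_I(f^n)/n. $$
We will use two groups of facts about it, due to Rees; see \cite{Re2} or
\cite[chapters 6 and 10]{SH}.

\begin{itemize}
\item[(R1)] The function $\barv_I$ is a \dfn{filtration}, meaning that
  $$ \barv_I(f+g)\geq \min(\barv_I(f),\barv_I(g)),\qquad
     \barv_I(fg)\geq \barv_I(f)+\barv_I(g), $$
  and it is \dfn{homogeneous}, meaning that $\barv_I(f^n) = n\barv_I(f)$.
  The integral closure $\overline{I^n}$ is $\{\barv_I\geq n\}$, and
  $\sqrt I = \{\barv_I>0\}$. If $\overline{H^a} = \overline{I^b}$ with
  $a,b\geq 1$, then $\barv_H/a = \barv_I/b$.
\item[(R2)] There is a formula
  $$ \barv_I = \min_{1\leq j\leq r} \frac{v_j}{e_j},\qquad e_j := v_j(I)>0, $$
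  from which no term can be omitted. Each $v_j$ is a valuation with value
  group $\ZZ$ on the fraction field of $R/\zz$, for some minimal prime
  $\zz$, and is nonnegative on $R$. The $v_j$ are the
  \dfn{Rees valuations} of $I$ and the $e_j$ are its \dfn{Rees integers}.
  If $I+\zz\neq R$, those belonging to $\zz$ are exactly the Rees
  valuations and Rees integers of $(I+\zz)/\zz$
  (see also \cite[remark 2.2]{KRR}).
\end{itemize}

Two ideals are \dfn{projectively equivalent} if some positive power of one
has the same integral closure as some positive power of the other. Let
$\PP(I)$ be the set of integrally closed ideals projectively equivalent to
$I$. One calls $I$ \dfn{projectively full} if
$\PP(I) = \{\overline{I^n} : n\geq 1\}$, and calls $\PP(I)$ projectively
full if it contains a projectively full ideal \cite{CHRR1,CHRR2}. This can
fail even for the maximal ideal of a two-dimensional normal local domain
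\cite[example 5.1]{CHRR2}. The link with the Rees integers is the
following well-known one.

\begin{Proposition}\label{prop:integers}
  Let $m$ be a positive integer.
  \begin{enumerate}
  \item $m\barv_I$ takes values in $\NN\cup\{\infty\}$ if and only if
    every Rees integer of $I$ divides $m$.
  \item If every Rees integer of $I$ is $1$, then $\overline I = \sqrt I$
    and $I$ is projectively full.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  The ``if'' in (1) is clear from (R2). For the converse, fix $j$. As
  $v_j$ cannot be omitted, there is $a\in R$ with $v_j(a)$ finite and
  $v_j(a)/e_j < v_k(a)/e_k$ for all $k\neq j$. If $v_j(f)$ is finite, then
  $\barv_I(fa^n)-\barv_I(a^n) = v_j(f)/e_j$ for large $n$. These numbers
  $v_j(f)$ generate $\ZZ$, so $e_j$ divides $m$.

  In (2), $\barv_I>0$ is equivalent to $\barv_I\geq 1$, which gives the
  first claim. If $\overline{H^a} = \overline{I^b}$, then $a\,v_1(H) = b$,
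  so $n = b/a$ is an integer. Hence $\barv_I = n\barv_H$ and
  $\overline H = \overline{I^n}$.
\end{proof}

The survey \cite{CHRR4} of Ciuperca, Heinzer, Ratliff and Rush puts
forward the following as perhaps the main unresolved question about these
notions.

\begin{Question*}[{\cite[question 7.1]{CHRR4}}]
  If $R$ is a domain, does it always have a finite extension domain $B$
  such that $\PP(IB)$ is projectively full?
\end{Question*}

A sharper version \cite[question 1.1]{HRR3} asks under what conditions $B$
can be chosen so that $\PP(IB)$ contains an ideal whose Rees integers are
all $1$.

The natural first attempt is to adjoin roots of generators of $I$. In
\cite{CHRR3} this is shown to answer the question when some Rees integer
$e_j$ is a unit of $R$ and all the generators have $v_j$-value $e_j$. In
\cite{HRR1} it is shown to answer the sharper version when every $e_j$ is
a unit and some nonzerodivisor $b\in I$ has $v_j(b) = e_j$ for all $j$.
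Both results cover rings containing $\QQ$. By a different method, Heinzer,
Ratliff and Rush \cite{HRR2} showed that the Rees integers can always be
made equal to one another, and settled both versions when $\dim R = 1$.
Their results are extended to rings with zero divisors in \cite{KRR}.

When a residue characteristic divides a Rees integer, extracting roots can
create as much ramification as it removes. A one-dimensional instance is
\cite[example 7.6]{CHRR4}. Here is one on a surface.

\begin{Example}\label{ex:wild}
  Let $k$ be a field of characteristic $2$, and take
  $$ R = k[a,b,c]/(c^2+a^2c+a^3+b^3),\qquad I = (a,b). $$
  Giving $a,b,c$ the weights $2,2,3$ defines a valuation $v$, because the
  associated graded ring $k[a,b,c]/(c^2+a^3+b^3)$ is a domain. The
  equation forces $\barv_I(c)\geq 3/2$, and it follows that
  $\barv_I = v/2$. So $I$ has a single Rees integer, namely $2$.

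  Now adjoin $x,y$ with $x^2=a$ and $y^2=b$. The element $\xi = c+x^3+y^3$
  satisfies $\xi^2 = x^4(\xi+x^3+y^3)$. By the same reasoning, the ideal
  $(x,y)$ has a single Rees valuation, which gives $x,y,\xi$ the weights
  $2,2,7$. Its Rees integer is again $2$. No projectively equivalent ideal
  does better, since no element of this ring has value $1$.
\end{Example}

\subsection{Making the Rees integers equal to $1$}

Call $A$ a \dfn{monic extension} of $R$ if it is reached from $R$ by
finitely many steps of the form $S\subseteq S[Y]/(F)$, with $F$ monic of
positive degree. Such an $A$ is finite and free over $R$, with complete
intersection fibers. In particular it is Cohen--Macaulay, or Gorenstein,
whenever $R$ is.

\begin{Theorem}\label{thm:root}
  Let $m\geq 1$ be a common multiple of the Rees integers of $I$. Then $R$
  has a monic extension $A$ in which the ideal $J := \sqrt{IA}$ has the
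  following properties:
  \begin{enumerate}
  \item $A/J = R/\sqrt I$;
  \item $IA \subseteq J^m \subseteq \overline{IA}$;
  \item every Rees integer of $J$ is $1$.
  \end{enumerate}
\end{Theorem}

The ring $R$ need not be excellent or contain a field, and its residue
fields may be finite or imperfect. No other value of $m$ is possible: (2)
and (3) make $m\barv_{IA}$ integer-valued, and $\barv_{IA}$ restricts to
$\barv_I$ because $A$ is integral over $R$.

Both versions of the question are then settled, with no conditions.

\begin{Theorem}\label{thm:full}
  Let $I$ be a nonzero proper ideal in a Noetherian domain $R$. There is a
  finite extension domain $B$ of $R$, inducing a separable extension of
  fraction fields, such that $\sqrt{IB}$ is projectively equivalent to $IB$
  and has all its Rees integers equal to $1$. In particular $\PP(IB)$ is
  projectively full.
\end{Theorem}

\subsection{Making the normal cone reduced}

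Property (3) in theorem \ref{thm:root} implies that
$\bigoplus_n \overline{J^n}/\overline{J^{n+1}}$ is reduced. It is a
stronger demand that the coordinate ring
$\gr_J A = \bigoplus_n J^n/J^{n+1}$ of the normal cone be reduced, since
then every power of $J$ is integrally closed. The only obstruction to this
is one of finiteness.

\begin{Theorem}\label{thm:reduced}
  The extension in theorem \ref{thm:root} can be chosen with $\gr_J A$
  reduced if and only if $\bigoplus_{n\geq 0} \overline{I^n}$ is a finitely
  generated $R$-algebra.
\end{Theorem}

This condition holds for every ideal of an excellent domain, and by Rees
\cite{Re1} for every ideal of an analytically unramified local ring (one
whose completion is reduced).

\begin{Example}\label{ex:repaired}
  In example \ref{ex:wild}, adjoin instead $x,y,z$ with
  $$ x^2 = a,\qquad y^2+xy = b,\qquad z^3+x^2z = c. $$
  The result $A$ is a hypersurface ring in $x,y,z$, with $J = (x,y,z)$ and
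  $$ \gr_J A = k[x,y,z]\big/\big((z^3+x^2z)^2+x^6+(y^2+xy)^3\big). $$
  This sextic is monic in $z$, while its $y$-derivative $xy^2(x+y)^2$ is
  nonzero and does not involve $z$. Hence it is squarefree.
\end{Example}

To obtain the domain $B$ of theorem \ref{thm:full} we will divide $A$ by a
minimal prime. That may destroy both the freeness and the reducedness of
the normal cone, but usually it can be avoided.

\begin{Theorem}\label{thm:domain}
  Assume that $R$ is a domain and that $\sqrt I$ is not the radical of a
  principal ideal, as is the case if $I$ has height at least $2$. Then in
  theorems \ref{thm:root} and \ref{thm:reduced} the ring $A$ can be chosen
  to be a domain, inducing a separable extension of fraction fields.
\end{Theorem}

\begin{Example}\label{ex:cusp}
  The hypothesis on $\sqrt I$ cannot be dropped. Let $R = k[[t^2,t^3]]$
  with $k$ algebraically closed, and let $A$ be a finite extension domain.
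  Then $A$ is complete and local, its normalization is some $k[[s]]$, and
  the $s$-adic valuation is the only Rees valuation of any nonzero proper
  ideal. If some ideal has Rees integer $1$, then $A$ contains a
  uniformizer, so $A = k[[s]]$. This is not flat over the singular ring $R$.
\end{Example}

\begin{Corollary*}
  A Noetherian local ring $(R,\mm)$ is analytically unramified if and only
  if it has a finite free local extension $A$ whose tangent cone is
  reduced. In that case $A$ can be chosen with the same residue field as
  $R$, and if $R$ is a domain of dimension at least $2$, it can also be
  chosen to be a domain.
\end{Corollary*}

\begin{proof}
  If the tangent cone of $A$ is reduced, then so is the completion
  $\widehat A$, and hence its subring $\widehat R$. Conversely let
  $\widehat R$ be reduced. Either $R$ is a field, or $\mm$ contains a
  nonzerodivisor and we apply theorems \ref{thm:reduced} and
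  \ref{thm:domain} to $I=\mm$. Since $A/\sqrt{\mm A} = R/\mm$, the ring $A$
  is local with maximal ideal $J$.
\end{proof}

The proofs take place in the associated graded ring of the filtration
$\barv_I$. This ring is always reduced, but is graded by $\frac1m\NN$.
It appears in the work of Lejeune-Jalabert and Teissier \cite{LJT}, Rees
\cite{Re2} and Itoh \cite{It}, and Knutson \cite{Kn} studies its spectrum
under the name ``balanced normal cone''. We enlarge it by elements of the
lowest possible degree $1/m$, one at a time, never creating a nilpotent,
until prescribed elements of $R$ have become forms in the new ones.
Substituting forms for coordinates is a familiar device; compare the
coverings of Bloch and Gieseker \cite{BG} and the homogenization of
McCullough and Peeva \cite{MP}. What makes it work here in every
characteristic is that the coefficients of our equations are drawn from the
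pieces of fractional degree, and not just from the powers of $I$.

The paper is organized as follows. In section \ref{sec:G} we describe the
components of the graded ring, and how it changes when one element is
adjoined. In section \ref{sec:steps} we construct the two kinds of
extension we need; the main point is lemma \ref{lem:squarefree}.
Theorems \ref{thm:root}, \ref{thm:full} and \ref{thm:reduced} are proved in
section \ref{sec:proofs}, and theorem \ref{thm:domain} in section
\ref{sec:domain}.

\section{Properties of $G(S)$}\label{sec:G}

Fix from now on a common multiple $m\geq 1$ of the Rees integers of $I$.
If $S\supseteq R$ is a monic extension, then $IS$ is again a proper ideal
containing a nonzerodivisor, and we put $\nu_S := m\barv_{IS}$. Call $S$
\dfn{admissible} if $\nu_S$ takes values in $\NN\cup\{\infty\}$. By
proposition \ref{prop:integers}, $R$ itself is admissible. For admissible
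$S$, let
$$ S_{\geq n} := \{f\in S : \nu_S(f)\geq n\},\qquad
   G(S) := \bigoplus_{n\in\NN} S_{\geq n}/S_{\geq n+1}. $$
We make no assumption that $G(S)$ is Noetherian. If $f\in S_{\geq n}$ and
$n$ is understood, $f^*$ denotes the class of $f$ in $G(S)_n$. Polynomial
rings over $G(S)$ and its graded quotients are graded by giving the
variables $Y$ and $Z$ degree $1$.

\subsection{The components of $G(S)$}\label{ssec:components}

Let $S$ be admissible, and let $v_j$ and $e_j$, for $1\leq j\leq r$, now
denote the Rees valuations and Rees integers of $IS$. The valuation
$(m/e_j)v_j$ is integer-valued by proposition \ref{prop:integers}, and is
at least $\nu_S$. So $G(S)$ maps to the associated graded ring of $S$ with
respect to this valuation, which is a domain. Let $D_j$ be the image. It is
an $\NN$-graded domain.

\begin{Lemma}\label{lem:components}
  Let $S$ be admissible.
  \begin{enumerate}
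  \item The map $G(S)\to\prod_j D_j$ is injective. In particular $G(S)$ is
    reduced.
  \item Let $q\in S$ be a nonzerodivisor. For each $j$ there is
    $a_j\in qS$, with $0<\nu_S(a_j)<\infty$, whose class $a_j^*$ in degree
    $\nu_S(a_j)$ is nonzero in $D_j$ and zero in every other $D_k$.
  \item An element of $G(S)$ is a nonzerodivisor if and only if it is
    nonzero in every $D_j$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  If $\nu_S(f) = n<\infty$, then $f^*\in G(S)_n$ is nonzero in $D_j$ exactly
  when $j$ attains the minimum in (R2). This gives (1).

  For (2), choose $a\in S$ with $v_j(a)$ finite and
  $v_j(a)/e_j<v_k(a)/e_k$ for all $k\neq j$, and choose a nonzerodivisor
  $b\in IS$. Nonzerodivisors lie in no minimal prime, so
  $0<v_j(qb)<\infty$. Then $a_j = qba^n$ works for large $n$.

  One direction of (3) follows from (1). For the other, an element that
  vanishes in $D_j$ annihilates $a_j^*$, again by (1).
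\end{proof}

\subsection{Elementary extensions}

Let $S$ be admissible, and consider a polynomial
$$ F = Y^N+c_1Y^{N-1}+\cdots+c_N,\qquad c_i\in S_{\geq i}. $$
Taking the class of $c_i$ in degree $i$ gives a homogeneous polynomial
$F^*\in G(S)[Y]$ of degree $N$. We call $S[y] = S[Y]/(F)$ an
\dfn{elementary extension} of $S$ if $G(S)[Y]/(F^*)$ is reduced.

The next lemma recognizes an asymptotic function by the reducedness of an
associated graded ring. This is the method of \cite[section 2.1]{Kn},
where it is carried out for principal ideals.

\begin{Lemma}\label{lem:elementary}
  If $S' = S[y]$ is an elementary extension, then
  $$ \nu_{S'}\Big(\sum_{i<N} f_iy^i\Big) = \min_i\ \big(\nu_S(f_i)+i\big)
     \qquad (f_i\in S). $$
  Hence $S'$ is admissible, and $G(S') = G(S)[Y]/(F^*)$.
\end{Lemma}

\begin{proof}
  Define a filtration on $S[Y]$ by
  $\mu(\sum f_iY^i) := \min_i(\nu_S(f_i)+i)$. Since $c_i\in S_{\geq i}$,
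  replacing a polynomial by its remainder on division by $F$ does not lower
  $\mu$. So the right side of the formula defines a filtration on $S'$,
  which we also call $\mu$. Its associated graded ring is free over $G(S)$
  on the classes of $1,y,\ldots,y^{N-1}$, and the class of $y$ is a root of
  $F^*$. That ring is therefore $G(S)[Y]/(F^*)$. As it is reduced, $\mu$ is
  homogeneous.

  We have $\mu\geq m$ on $IS'$, so
  $\mu(f) = \mu(f^n)/n\geq m\ord_{IS'}(f^n)/n$ for all $f\in S'$ and
  $n\geq 1$. In the limit, $\mu\geq\nu_{S'}$.

  For the opposite inequality it suffices, by (R1), to know that
  $\nu_{S'}\geq\nu_S$ on $S$ and that $t := \nu_{S'}(y)$ is at least $1$.
  The first is clear. The equation $F(y)=0$ gives
  $Nt\geq\min_{1\leq i\leq N}\,(i+(N-i)t)$, which is impossible if $t<1$.
\end{proof}

Call $A$ a \dfn{tower} if it is reached from $R$ by finitely many
elementary extensions. By the lemma, a tower is admissible, and has an
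$R$-basis of monomials $y^\alpha$ in the adjoined elements for which
\begin{equation}\label{eq:basis}
  \nu_A\Big(\sum_\alpha f_\alpha y^\alpha\Big)
  = \min_\alpha\ \big(\nu_R(f_\alpha)+|\alpha|\big)
  \qquad (f_\alpha\in R).
\end{equation}

\begin{Example}\label{ex:twelve}
  Let $R=\ZZ$, $I=(12)$ and $m=2$. Then
  $G(\ZZ) = {\mathbb F}_2[\pi_1]\times{\mathbb F}_3[\pi_2]$, with $\pi_1$ of
  degree $1$ and $\pi_2$ of degree $2$. The polynomial $Y^2-12$ does not
  define an elementary extension, as it becomes $(Y+\pi_1)^2$ on the first
  factor. The polynomial $Y^2+6Y+12$ does, as it becomes
  $Y^2+\pi_1Y+\pi_1^2$ on the first factor and $Y^2+\pi_2$ on the second.
  Here $\barv_I(6) = 1/2$. The resulting ring is $\ZZ[\sqrt{-3}]$.
\end{Example}

\section{Two constructions of elementary extensions}\label{sec:steps}

\subsection{Adjoining a general element of degree $1$}

Suppose that $D_j$ has characteristic $p>0$ and lives in degrees divisible
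by $p$. Then a monic homogeneous polynomial over $D_j$ with nonzero
constant term is a polynomial in $Y^p$, so it cannot be separable.
Fortunately we only need it to be squarefree, and that can always be
arranged.

\begin{Lemma}\label{lem:squarefree}
  Let $D$ be an $\NN$-graded domain with fraction field $L$. Let $a\in D$
  be nonzero and homogeneous of positive degree, and let $\Delta\in D[Y]$
  be nonzero and homogeneous. Let $s$ be the greatest common divisor of the
  degrees in which $D$ is nonzero. Let $p$ be the characteristic of $L$ if
  that is positive, and $p=1$ otherwise.

  Then for every sufficiently large multiple $N$ of $ps$ there is a
  homogeneous $E\in D[Y]$, of degree $N-\deg a$, such that $Y^N+aE$ is
  squarefree and prime to $Y\Delta$ in $L[Y]$.
\end{Lemma}

\begin{proof}
  Let $\kappa\subseteq L$ be the field of ratios of homogeneous elements of
  equal degree, and let $\pi$ be a ratio of nonzero homogeneous elements
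  that has degree $s$. Then $\pi$ is transcendental over $\kappa$, we have
  $D_{is}\subseteq\kappa\pi^i$ for all $i$, and $L=\kappa(\pi)$. Being
  homogeneous, $\Delta$ can be written as
  $$ \Delta = \pi^kY^l\,\delta(Y^s/\pi),\qquad
     \delta\in\kappa[T],\quad\delta(0)\neq 0. $$

  Put $h := (T+1)\delta^p$ and $M := N/s$, with $N$ so large that
  $M>\deg h$. For $\lambda\in\kappa^\times$, consider
  $$ H := T^M+\lambda h(T) \in\kappa[T]. $$
  Since $h(0)\neq 0$, this is prime to $Th$, and hence to $T\delta$. In
  positive characteristic $p$ divides $M$, so $H' = \lambda\delta^p$ and $H$
  is separable for every $\lambda$. In characteristic $0$, a multiple root
  of $H$ makes $-\lambda$ a critical value of the nonconstant rational
  function $T^M/h$, so $H$ is separable for all but finitely many $\lambda$.

  Choose a nonzero homogeneous $g\in D$, independent of $N$, with
  $g\,h(Y^s/\pi)\in D[Y]$. The degrees in which $D$ is nonzero form a
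  submonoid of $\NN$, and so include all large multiples of $s$. Thus for
  large $N$ there is a nonzero $c\in D$ of degree $N-\deg a-\deg g$. Set
  $$ E := cg\,h(Y^s/\pi),\qquad \lambda := acg/\pi^M\in\kappa^\times. $$
  In characteristic $0$, replace $c$ by a positive integer multiple so that
  $H$ is separable. Now
  $$ Y^N+aE = \pi^M H(Y^s/\pi). $$
  Substituting $T = Y^s/\pi$ in a B\'ezout identity for $H$ and $T\delta$
  shows that this is prime to $Y\Delta$.

  Finally, $\kappa[T]/(H)$ is a product of fields $\kappa(\tau)$, where the
  image $\tau$ of $T$ is nonzero in each. Therefore
  $$ L[Y]/(Y^N+aE) = L[T,Y]\big/\big(H(T),\,Y^s-\pi T\big)
     = \prod_\tau \kappa(\tau)(\pi)[Y]\big/(Y^s-\tau\pi). $$
  Each factor is a field, by Eisenstein's criterion at the prime $\pi$ of
  $\kappa(\tau)[\pi]$.
\end{proof}

Lemma \ref{lem:components} lets us do this on all the components at once.

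\begin{Proposition}\label{prop:general}
  Let $S$ be admissible. There is an integer $N_0\geq 1$ with the following
  property. Let $q\in S$ be a nonzerodivisor, and let $\Delta\in G(S)[Y]$ be
  homogeneous and nonzero in every $D_j[Y]$. Then for every sufficiently
  large multiple $N$ of $N_0$ there is an elementary extension
  $S[y] = S[Y]/(F)$ of degree $N$ such that
  \begin{itemize}
  \item $F\equiv Y^N \pmod q$, and
  \item $y^*$ and $\Delta(y^*)$ are nonzerodivisors in $G(S[y])$.
  \end{itemize}
\end{Proposition}

(The element $q$ is needed only in section \ref{sec:domain}. Until then one
may take $q=1$.)

\begin{proof}
  Each $D_j$ is nonzero in some positive degree, by lemma
  \ref{lem:components}. Let $N_0$ be a common multiple of the numbers $ps$
  attached to $D_1,\ldots,D_r$ in lemma \ref{lem:squarefree}. Choose
  $a_j\in qS$ as in lemma \ref{lem:components}, and put
  $n_j := \nu_S(a_j)>0$. For $N$ a large multiple of $N_0$, apply lemma
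  \ref{lem:squarefree} to $D_j$ and the images of $a_j^*$ and $\Delta$,
  obtaining $E_j\in D_j[Y]$. Lift $E_j$ to a polynomial
  $\widetilde E_j\in S[Y]$ of degree at most $N-n_j$, whose coefficient of
  $Y^i$ lies in $S_{\geq N-n_j-i}$. Put
  $$ F := Y^N+\sum_j a_j\widetilde E_j. $$
  This is monic and congruent to $Y^N$ modulo $q$, and its coefficient of
  $Y^{N-i}$ lies in $S_{\geq i}$. Since $a_k^*$ vanishes in $D_j$ for
  $k\neq j$, the image of $F^*$ in $D_j[Y]$ is $Y^N+a_j^*E_j$.

  Let $L_j$ be the fraction field of $D_j$. The ring $G(S)[Y]/(F^*)$ is free
  over $G(S)$, so by lemma \ref{lem:components} it embeds in
  $\prod_j L_j[Y]/(Y^N+a_j^*E_j)$. That is a product of fields in which
  $Y\Delta$ is a unit. So the extension is elementary, and the last claim
  follows from lemma \ref{lem:elementary}.
\end{proof}

\subsection{Writing an element as a form}

Once enough elements of degree $1$ are present, separable equations
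suffice. The following replaces the extraction of a $w$th root.

\begin{Proposition}\label{prop:form}
  Let $S$ be admissible, $w\geq 2$, and $f\in S_{\geq w}$. There are
  elementary extensions
  $S\subseteq S[x]\subseteq S[x,y]\subseteq S[x,y,z]$ such that
  $$ f = z^w+x^{w-1}z+xy^{w-1}. $$
\end{Proposition}

\begin{proof}
  Apply proposition \ref{prop:general} with $\Delta=1$ to get $S[x]$, with
  $x^*$ a nonzerodivisor in $G(S[x])$. Let $f^*$ be the class of $f$ in
  degree $w$, which may be zero. The discriminant of $Z^w+\alpha Z+\beta$ is,
  up to sign, $w^w\beta^{w-1}+(1-w)^{w-1}\alpha^w$. Accordingly put
  $$ \Delta(Y) := w^w\,(x^*Y^{w-1}-f^*)^{w-1}+(1-w)^{w-1}(x^*)^{w(w-1)}, $$
  a homogeneous element of $G(S[x])[Y]$ of degree $w(w-1)$.

  Let $D$ be one of the domains attached to $S[x]$ in section
  \ref{ssec:components}. By lemma \ref{lem:components}, $x^*$ is nonzero in
  $D$. If $w\neq 0$ in $D$, then $\Delta$ has the nonzero leading
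  coefficient $w^w(x^*)^{w-1}$ there. If $w=0$ in $D$, then $\Delta$ becomes
  the nonzero constant $(x^*)^{w(w-1)}$. So proposition \ref{prop:general}
  applies, and gives $S[x,y]$ with $\Delta(y^*)$ a nonzerodivisor in
  $G := G(S[x,y])$.

  Now let $S[x,y,z]$ be defined by
  $$ \Phi := Z^w+x^{w-1}Z+(xy^{w-1}-f). $$
  The discriminant of $\Phi^*\in G[Z]$ is $\pm\Delta(y^*)$. Being free over
  $G$, the ring $G[Z]/(\Phi^*)$ embeds in its localization at $\Delta(y^*)$.
  That localization is \'etale over the reduced ring $G[1/\Delta(y^*)]$, and
  hence is reduced. So this third extension is elementary too.
\end{proof}

\section{Proofs of theorems \ref{thm:root}, \ref{thm:full} and
  \ref{thm:reduced}}\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:root}]
  Let $A$ be any tower and $J=\sqrt{IA}$. As $\nu_A$ is integer-valued, (R1)
  gives $J = A_{\geq 1}$. In particular $J$ contains all the adjoined
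  elements. By (\ref{eq:basis}), $A/J = R/R_{\geq 1} = R/\sqrt I$. Also
  $J^m\subseteq A_{\geq m} = \overline{IA}$.

  Suppose in addition that $I\subseteq J^m$. Then
  $\overline{J^m} = \overline{IA}$, so $\barv_J = m\barv_{IA} = \nu_A$ is
  integer-valued. By proposition \ref{prop:integers}, every Rees integer of
  $J$ is $1$. Thus \emph{every tower with $I\subseteq J^m$ satisfies the
  conclusions of the theorem.}

  If $m=1$, then $A=R$ is such a tower. Otherwise apply proposition
  \ref{prop:form}, with $w=m$, successively to each member of a finite
  generating set of $I$. In the resulting tower each generator is a form of
  degree $m$ in elements of $J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:full}]
  Let $K$ be the fraction field of $R$. We first show that the tower just
  built can be arranged so that, at each stage $S$, the ring
  $S_K := S\otimes_R K$ is a product of separable field extensions of $K$.

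  Since $R$ is a domain, (R2) and (\ref{eq:basis}) show that $\nu_S$ is
  finite on $S\setminus\{0\}$. Consequently an element of $S$ whose class is
  a nonzerodivisor in $G(S)$ is itself a nonzerodivisor, and hence a unit in
  $S_K$. This applies to the discriminant of the polynomial $\Phi$ in
  proposition \ref{prop:form}, so those steps are separable.

  It also applies to the constant term of the polynomial $F$ in proposition
  \ref{prop:general}, because $F^*$ is prime to $Y$ over each $L_j$. So over
  each field factor of $S_K$, the rational function $F/Y$ has a simple pole.
  It therefore has nonzero derivative, and only finitely many critical
  values. Thus $F+tY$ is separable over every factor for all but finitely
  many $t\in R$. We may assume $N\geq 2$, and we choose such a $t$ in the
  infinite set $I^N$. Replacing $F$ by $F+tY$ leaves $F^*$ unchanged, so the
  conclusions of proposition \ref{prop:general} (with $q=1$) persist.

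  Now let $A$ and $J$ be so constructed, let $\zz$ be a minimal prime of
  $A$, and put $B := A/\zz$. Since $A$ is free over $R$, we have
  $\zz\cap R=0$. So $B$ is a finite extension domain of $R$, and its
  fraction field, being a factor of $A_K$, is separable over $K$. The ideal
  $JB\subseteq\sqrt{IB}$ is proper by lying over, and
  $IB\subseteq(JB)^m\subseteq\overline{IB}$. By (R2), the Rees integers of
  $JB$ are among those of $J$, so they are all $1$. By proposition
  \ref{prop:integers}, $\overline{JB} = \sqrt{IB}$, and this ideal has the
  required properties.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:reduced}]
  Assume that $\bigoplus_n\overline{I^n} = \bigoplus_n R_{\geq mn}$ is
  finitely generated, hence Noetherian. For $0\leq i<m$, the module
  $\bigoplus_n R_{\geq mn+i}$ is an ideal of this ring, so is finitely
  generated over it. Hence $\bigoplus_n R_{\geq n}$ is a finitely generated
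  $R$-algebra. Choose homogeneous generators $f_i\in R_{\geq w_i}$, of
  degrees $w_i\geq 1$.

  Apply proposition \ref{prop:form} successively to each pair $(f_i,w_i)$
  with $w_i\geq 2$. In the resulting tower $A$ we have $f_i\in J^{w_i}$ for
  every $i$, the case $w_i=1$ being automatic. So $R_{\geq n}\subseteq J^n$
  for all $n$. In particular $I\subseteq J^m$, and $A$ satisfies the
  conclusions of theorem \ref{thm:root}. Moreover (\ref{eq:basis}) gives
  $$ A_{\geq n} = \sum_\alpha R_{\geq n-|\alpha|}\,y^\alpha
     \subseteq J^n\subseteq A_{\geq n}, $$
  where $R_{\geq k} = R$ for $k\leq 0$. Thus $\gr_J A = G(A)$, which is
  reduced.

  Conversely, let $A$ be as in theorem \ref{thm:root} with $\gr_J A$
  reduced. Then $\ord_J$ is homogeneous, so
  $\ord_J = \barv_J = m\barv_{IA}$. Hence $\overline{I^n}\subseteq J^{mn}$
  for all $n$. As $IA\subseteq J^m\subseteq\overline{IA}$, the ring
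  $\bigoplus_n J^{mn}$ is finite over $\bigoplus_n I^nA$, which in turn is
  finite over the Noetherian ring $\bigoplus_n I^n$. So the submodule
  $\bigoplus_n\overline{I^n}$ is finite over $\bigoplus_n I^n$ as well.
\end{proof}

\section{Proof of theorem \ref{thm:domain}}\label{sec:domain}

We have to make every polynomial in the tower irreducible. We do so by
making it totally ramified at an auxiliary valuation, an idea that goes
back to Krull and is also used in \cite{HRR2,HRR3}. The polynomial $\Phi$
of proposition \ref{prop:form} has a fixed shape, so we will control it
through the choice of $x$ and $y$.

Recall the Eisenstein--Dumas criterion. Let $u$ be a valuation with value
group $\ZZ$ on a field $K$, and let $F = Y^N+c_1Y^{N-1}+\cdots+c_N\in K[Y]$.
Assume that $d := u(c_N)$ is finite and prime to $N$, and that
$u(c_i)\geq id/N$ for all $i$. Then $F$ is irreducible, and $Nu$ extends to
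a valuation $u'$ of $K[Y]/(F)$, with value group $\ZZ$, for which
$u'(Y) = d$. (Under any extension of $u$, a root of $F$ has value $d/N$, so
the ramification index is at least $N$.)

Let $S$ be an admissible domain. Call a valuation $u$ of its fraction field
\dfn{auxiliary} if it has value group $\ZZ$, is nonnegative on $S$, and
vanishes on some element of $I$.

\begin{Lemma}\label{lem:irreducible}
  Let $S$ be an admissible domain with an auxiliary valuation $u$. Let
  $w\geq 2$, and let $\Delta$ be as in proposition \ref{prop:general}. Then
  there is an elementary extension $S[y]$, of degree $N$ divisible by $w$,
  such that
  \begin{itemize}
  \item $y^*$ and $\Delta(y^*)$ are nonzerodivisors in $G(S[y])$;
  \item $S[y]$ is a domain, and the extension of fraction fields is
    separable;
  \item $Nu$ extends to an auxiliary valuation $u'$ of $S[y]$, with
    $u'(y)$ prime to $w$ and $0<u'(y)<N/w$.
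  \end{itemize}
\end{Lemma}

\begin{proof}
  Let $N_0$ be as in proposition \ref{prop:general}. The values of $u$ on
  $S\setminus\{0\}$ form a submonoid of $\NN$ generating $\ZZ$, so they
  include all large integers. Choose $t\in S$ with $d := u(t)$ positive and
  prime to $wN_0$, and choose $b\in I$ with $u(b)=0$.

  Apply proposition \ref{prop:general} with $q=t^2$, taking $N>wd$ to be a
  large power of $wN_0$. Call the resulting polynomial $F_0$, and put
  $$ F := F_0+tb^{N+1}(Y+1). $$
  Since $\nu_S(b^{N+1})>N$, we have $F^*=F_0^*$. So $S[y] := S[Y]/(F)$ is
  elementary and has the first property.

  The constant and linear coefficients of $F$ have $u$-value $d$, which is
  prime to $N$. The other nonleading coefficients have value at least $2d$.
  By the criterion, $F$ is irreducible over the fraction field of $S$, so
  $S[y]$, being free over $S$, is a domain. The polynomial $F$ is separable
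  because it is irreducible and its linear coefficient is nonzero. The
  criterion also provides $u'$, with $u'(y)=d$ and $u'(b)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:domain}]
  The towers in the proofs of theorems \ref{thm:root} and \ref{thm:reduced}
  were built by applying proposition \ref{prop:form} repeatedly, each time
  to an element $f\in R_{\geq w}$ of the original ring $R$, which we may
  take to be nonzero. So it is enough to show that if $S$ is a domain, then
  $S[x,y,z]$ can be chosen to be a domain, with a separable extension of
  fraction fields.

  We have $f\in\sqrt I$, and $\sqrt{fR}\neq\sqrt I$ by hypothesis. So some
  prime of $R$ contains $f$ but not $I$. By lying over, the same is true of
  some prime $\qq$ of $S$. As $S$ is a Noetherian domain and $\qq\neq 0$,
  its fraction field has a valuation $u$ with value group $\ZZ$ that is
  nonnegative on $S$ and has center $\qq$ \cite[chapter 6]{SH}. This $u$ is
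  auxiliary, and $u(f)\geq 1$.

  Now follow the proof of proposition \ref{prop:form}, using lemma
  \ref{lem:irreducible} in place of proposition \ref{prop:general}. The
  first step gives a domain $S[x]$ and an auxiliary valuation $u_1$
  extending $N_1u$, where $N_1$ is the degree of the step. It satisfies
  $$ 0<w\,u_1(x)<N_1\leq u_1(f). $$
  The second step, of degree $N_2$ divisible by $w$, gives a domain $S[x,y]$
  and an auxiliary valuation $u_2$ extending $N_2u_1$. Thus $u_2(x)$ is
  divisible by $w$, while $u_2(y)$ is prime to $w$, and
  $$ u_2(y)<N_2\leq u_2(x),\qquad w\,u_2(x)<u_2(f). $$

  Put $d := u_2(x)+(w-1)u_2(y)$. Then $d\equiv -u_2(y)\pmod w$, so $d$ is
  prime to $w$. Also $d<w\,u_2(x)<u_2(f)$. Hence in
  $$ \Phi = Z^w+x^{w-1}Z+(xy^{w-1}-f) $$
  the constant term has value exactly $d$, and the coefficient of $Z$ has
  value greater than $(w-1)d/w$. By the criterion, $\Phi$ is irreducible
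  over the fraction field of $S[x,y]$. It is then separable, since
  $x\neq 0$. So $S[x,y,z]$ is a domain of the required kind.
\end{proof}

\begin{thebibliography}{CHRR4}

\bibitem[BG]{BG} S. Bloch and D. Gieseker,
  \emph{The positivity of the Chern classes of an ample vector bundle},
  Invent. Math. 12 (1971), 112--117.

\bibitem[CHRR1]{CHRR1} C. Ciuperca, W. J. Heinzer, L. J. Ratliff, Jr. and
  D. E. Rush, \emph{Projectively equivalent ideals and Rees valuations},
  J. Algebra 282 (2004), 140--156.

\bibitem[CHRR2]{CHRR2} \bysame,
  \emph{Projectively full ideals in Noetherian rings},
  J. Algebra 304 (2006), 73--93.

\bibitem[CHRR3]{CHRR3} \bysame,
  \emph{Projectively full ideals in Noetherian rings (II)},
  J. Algebra 305 (2006), 974--992.

\bibitem[CHRR4]{CHRR4} \bysame,
  \emph{Projectively full ideals in Noetherian rings, a survey},
  arXiv:0712.1244.

\bibitem[HRR1]{HRR1} W. J. Heinzer, L. J. Ratliff, Jr. and D. E. Rush,
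  \emph{Projectively full radical ideals in integral extension rings},
  J. Algebra 317 (2007), 833--850.

\bibitem[HRR2]{HRR2} \bysame,
  \emph{Projective equivalence of ideals in Noetherian integral domains},
  arXiv:0712.0833.

\bibitem[HRR3]{HRR3} \bysame,
  \emph{Compositions of consistent systems of rank one discrete valuation
  rings}, arXiv:0809.4525.

\bibitem[It]{It} S. Itoh,
  \emph{Integral closures of ideals generated by regular sequences},
  J. Algebra 117 (1988), 390--401.

\bibitem[KRR]{KRR} Y. Kim, L. J. Ratliff, Jr. and D. E. Rush,
  \emph{A note on Itoh $(e)$-valuation rings of an ideal},
  arXiv:1607.05341.

\bibitem[Kn]{Kn} A. Knutson,
  \emph{Balanced normal cones and Fulton-MacPherson's intersection theory},
  Pure Appl. Math. Q. 2 (2006), 1103--1130.

\bibitem[LJT]{LJT} M. Lejeune-Jalabert and B. Teissier,
  \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e},
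  Ann. Fac. Sci. Toulouse Math. (6) 17 (2008), 781--859.

\bibitem[MP]{MP} J. McCullough and I. Peeva,
  \emph{Counterexamples to the Eisenbud--Goto regularity conjecture},
  J. Amer. Math. Soc. 31 (2018), 473--496.

\bibitem[Re1]{Re1} D. Rees,
  \emph{A note on analytically unramified local rings},
  J. London Math. Soc. 36 (1961), 24--28.

\bibitem[Re2]{Re2} \bysame,
  \emph{Lectures on the asymptotic theory of ideals},
  London Math. Soc. Lecture Note Ser. 113, Cambridge University Press, 1988.

\bibitem[Sa]{Sa} P. Samuel,
  \emph{Some asymptotic properties of powers of ideals},
  Ann. of Math. (2) 56 (1952), 11--21.

\bibitem[SH]{SH} I. Swanson and C. Huneke,
  \emph{Integral closure of ideals, rings, and modules},
  London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
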